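\documentclass[leqno,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\lotimes}{\otimes^{\mathbb{L}}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\GrMod}{\operatorname{Mod}^{\mathbb{Z}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{\mathbb{R}Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Coind}{\operatorname{Coind}}
\newcommand{\cone}{\operatorname{\mathsf{cn}}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\grpd}{\operatorname{gr.pd}}
\newcommand{\injdim}{\operatorname{id}}
\newcommand{\grinjdim}{\operatorname{gr.id}}
\newcommand{\gldim}{\operatorname{gldim}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
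\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the homological dimension formulas\\ for trivial extension algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Minamoto and Yamaura expressed the projective and injective dimensions of a graded module in degrees $0,1$ over a trivial extension $A=\Lambda\oplus C$ through the iterates of $-\lotimes_\Lambda C$ and $\RHom_\Lambda(C,-)$. We derive each of their two formulas by dimension shifting along one exact triangle. The proof needs no structure theory of graded projective or injective complexes. It gives the graded and the ungraded statements together, for unbounded complexes and with no hypothesis on $\Lambda$ or $C$.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a commutative ring $\kk$, a $\kk$-algebra $\Lambda$ and a $\kk$-central $\Lambda$-$\Lambda$-bimodule $C$. The \textit{trivial extension algebra} $A=\Lambda\oplus C$ has the product $(r,c)(s,d)=(rs,rd+cs)$ and the grading $A_0=\Lambda$, $A_1=C$.

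The study of homological dimensions over $A$ goes back to a question of Chase \cite{Chase} on triangular matrix rings. After the work of Palm\'er-Roos \cite{PR} and Fossum-Griffith-Reiten \cite{FGR}, the global dimension of $A$ was determined by L\"ofwall \cite{Lofwall}. Minamoto-Yamaura \cite{MY} then used derived categories to obtain formulas for individual modules, among them the module $A_A$. Our purpose is to give a simpler proof of their formulas.

We describe the injective case. For $M=M_0\oplus M_1$, the action of $C$ gives a morphism
\[
\Theta^0_M\colon M_0\longrightarrow \Hom_\Lambda(C,M_1)\longrightarrow\RHom_\Lambda(C,M_1),
\]
whose first arrow is $x\mapsto(c\mapsto xc)$. Write $\RHom_\Lambda(C^a,-)$ for the $a$-th iterate of the functor $\RHom_\Lambda(C,-)$, put $\Theta^a_M:=\RHom_\Lambda(C^a,\Theta^0_M)$, and let $\cone$ stand for the cone.

\begin{theorem}[Minamoto-Yamaura; Theorem \ref{injective formula} below]\label{main}
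If $M$ is a graded $A$-module, or any object of $\sfD(\GrMod A)$, with $M_i=0$ for $i\neq0,1$, then
\[
\injdim_AM=\grinjdim_AM=\sup\{\injdim_\Lambda M_1,\ \injdim_\Lambda(\cone\Theta^a_M)+a+1\mid a\geq0\}.
\]
\end{theorem}

The projective counterpart is Theorem \ref{projective formula}.

The proof in \cite{MY} works with a resolution of $M$ over $A$. It classifies the graded projective and injective modules, decomposes the resolution by the degrees of its generators or cogenerators, and describes the differentials and $\Hom$-complexes in these terms. To get the upper bound, it replaces the pieces by shorter ones and reassembles them up to homotopy \cite[Sections 4.1, 5.1]{MY}. Graded and ungraded dimensions are compared by further arguments, which use Nakayama's lemma, injective hulls and filtrations of complexes. The later paper \cite{MY2} relies on the same decomposition, and we know of no other proof in this generality.

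None of these steps is needed here. We use instead the exact triangle
\[
M\longrightarrow\RHom_\Lambda(A,M_1)\longrightarrow\cone\Theta^0_M\longrightarrow M[1].
\]
Since $C$ squares to zero in $A$, injective dimension can be tested on $\Lambda$-modules placed in a single degree. For degree reasons, such a test module has no extensions either with the second term or with the third. So the long exact sequence breaks into isomorphisms, and iterating them gives both inequalities of the formula at once.

The ingredients have precedents. Induction and coinduction for trivial extensions are treated in \cite{FGR}. Our triangles are derived, graded forms of the counit and unit sequences in Beligiannis' theory of cleft extensions \cite{Beligiannis}. The underived sequences are iterated in, for example, \cite[Section 2]{Kostas}, where the comparison of $\Ext$ groups assumes that higher derived functors vanish. Qi-Zhang \cite{QZ} compute projective dimensions over split nilpotent extensions, also under a vanishing hypothesis. Reduction to modules annihilated by a nilpotent ideal is classical, and is applied to the global dimension in \cite[Proposition 2.11]{MY}. Finally, the isomorphisms \eqref{projective Ext} and \eqref{injective Ext} below correspond under adjunction to \cite[Lemmas 4.14, 5.7]{MY}. Our contribution is to obtain them directly from the triangles, and to observe that they already imply the theorems.

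Sections \ref{graded} and \ref{test} contain three standard lemmas, with proofs. Sections \ref{projective} and \ref{injective} prove the two formulas and can be read in either order. No result of \cite{MY} is used.

\subsection{Notation and convention}

Modules are right modules, and $\GrMod A$ is the category of graded $A$-modules with degree-preserving maps, written $\Hom_\gr$. Subscripts refer to the grading and superscripts to the cohomological degree. The degree shift is $X(j)_i=X_{i+j}$. Unless another degree is specified, a module or complex $N$ over $\Lambda$ is placed in degree $0$, with $C$ acting by zero. Thus $N(j)$ lies in degree $-j$. A graded module or complex $X$ is \textit{finitely graded} if $X_i=0$ for $|i|\gg0$. If the components $M_i$ of a complex $M$ are acyclic for $i\ne0,1$, we replace $M$ by the quasi-isomorphic complex $M_{\geq0}/M_{\geq2}$, in which they are zero.

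In each of $\Mod\Lambda$, $\Mod A$ and $\GrMod A$ we put $\Ext^n(X,Y):=\Hom_{\sfD}(X,Y[n])$ for $n\in\ZZ$, with the subscript $\Lambda$, $A$ or $\gr$ respectively. A complex $P$ of projectives is \textit{DG-projective} if $\Hom^\bullet(P,-)$ preserves acyclicity, and \textit{DG-injective} complexes are defined dually. Every complex $X$ has a \textit{projective resolution} $P\to X$ and an \textit{injective resolution} $X\to I$, that is, quasi-isomorphisms with $P$ DG-projective and $I$ DG-injective, and these compute $\Ext$ \cite{AF,Keller}. For a module one may take the usual resolutions.

\section{Homological algebra of finitely graded modules}\label{graded}

For a $\Lambda$-module $L$, consider the $A$-modules
\[
\begin{split}
\Ind L&:=L\otimes_\Lambda A=L\oplus(L\otimes_\Lambda C),\\
\Coind L&:=\Hom_\Lambda(A,L)=\Hom_\Lambda(C,L)\oplus L.
\end{split}
\]
In both we give the first summand degree $0$ and the second degree $1$. The usual adjunctions restrict to
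\begin{equation}\label{adjunction}
\begin{split}
\Hom_\gr(\Ind L,X)&\cong\Hom_\Lambda(L,X_0),\\
\Hom_\gr(X,\Coind L)&\cong\Hom_\Lambda(X_1,L).
\end{split}
\end{equation}
Explicitly, $u\colon L\to X_0$ is extended to degree $1$ by $l\otimes c\mapsto u(l)c$, and $u\colon X_1\to L$ is extended to degree $0$ by $x\mapsto(c\mapsto u(xc))$. Being left adjoint to an exact functor, $\Ind$ preserves projective modules and DG-projective complexes, with or without the grading. Likewise $\Coind$ preserves injective modules and DG-injective complexes.

\begin{lemma}\label{degree lemma}
Let $N$ be a $\Lambda$-module and $X$ a finitely graded complex of $A$-modules. For all $n$ the following hold.
\begin{enumerate}
\item[\textup{(1)}] If $X$ lies in positive degrees of the grading, then $\Ext^n_\gr(X,N)=0$. If it lies in negative degrees, then $\Ext^n_\gr(N,X)=0$.
\item[\textup{(2)}] There are isomorphisms
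\[
\Ext^n_A(X,N)\cong\prod_{j\in\ZZ}\Ext^n_\gr(X,N(j)),\quad
\Ext^n_A(N,X)\cong\prod_{j\in\ZZ}\Ext^n_\gr(N(j),X).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be a graded module lying in degrees $[p,q]$. Choose surjections $P_i\to Y_i$ from projective $\Lambda$-modules and embeddings $Y_i\to I_i$ into injective ones. By \eqref{adjunction} we get
\[
\bigoplus_{i=p}^q(\Ind P_i)(-i)\twoheadrightarrow Y\hookrightarrow\bigoplus_{i=p}^q(\Coind I_i)(1-i),
\]
and the outer terms lie in degrees $[p,q+1]$ and $[p-1,q]$. Iterating, we see that $N$ has a projective resolution by finitely graded modules in degrees $\geq0$ and an injective resolution by finitely graded modules in degrees $\leq0$. Their terms stay projective, respectively injective, when the grading is forgotten.

Compute $\Ext$ with these resolutions. In (1) the $\Hom$-complexes are zero. For (2), an $A$-linear map between two finitely graded modules is uniquely a sum of homogeneous ones, and only finitely many degrees can occur. Hence the ungraded $\Hom$-complex is the product over $j$ of the graded ones, and the same holds for its cohomology.
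\end{proof}

\section{Homological dimensions and test modules}\label{test}

Following Avramov-Foxby \cite{AF}, $\pd X$ is the infimum of the integers $d$ such that $X$ has a projective resolution $P$ with $P^n=0$ for $n<-d$. Similarly, $\injdim X$ is the infimum of the $d$ such that $X$ has an injective resolution $I$ with $I^n=0$ for $n>d$. Thus $\pd(X[m])=\pd X+m$ and $\injdim(X[-m])=\injdim X+m$. In $\GrMod A$ we write $\grpd$ and $\grinjdim$. We put $\sup\emptyset=-\infty$.

The next lemma is contained in \cite[Theorems 2.4.P, 2.4.I]{AF} in the ungraded case. We recall the argument to show that it covers the graded case too.

\begin{lemma}\label{AF lemma}
For a complex $X$ over any of our three module categories,
\[
\begin{split}
\pd X&=\sup\{n\mid\Ext^n(X,Y)\neq0\text{ for some module }Y\},\\
\injdim X&=\sup\{n\mid\Ext^n(Y,X)\neq0\text{ for some module }Y\}.
\end{split}
\]
\end{lemma}

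\begin{proof}
The inequalities $\geq$ are clear. Suppose that $\Ext^n(Y,X)=0$ for all $n>d$ and all modules $Y$, and let $I$ be an injective resolution of $X$. Taking for $Y$ a projective generator gives $\mathrm{H}^n(I)=0$ for $n>d$. So $I^d\to I^{d+1}\to\cdots$ resolves $Z:=\Ker(I^d\to I^{d+1})$, and $\Ext^1(Y,Z)\cong\Ext^{d+1}(Y,X)=0$ for all $Y$. Hence $Z$ is injective, and $(\cdots\to I^{d-1}\to Z\to0)$ is a direct summand of $I$ with acyclic complement. Thus $\injdim X\leq d$. Reversing the arrows, and using an injective cogenerator, proves the formula for $\pd X$.
\end{proof}

\begin{lemma}\label{test lemma}
For a finitely graded complex $X$ of $A$-modules,
\[
\begin{split}
\pd_AX=\grpd_AX&=\sup\{n\mid\Ext^n_\gr(X,N(j))\neq0\text{ for some }N,j\},\\
\injdim_AX=\grinjdim_AX&=\sup\{n\mid\Ext^n_\gr(N(j),X)\neq0\text{ for some }N,j\},
\end{split}
\]
where $N$ ranges over $\Mod\Lambda$ and $j$ over $\ZZ$.
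\end{lemma}

\begin{proof}
Every $A$-module $Y$, graded or not, is an extension of $Y/YC$ by $YC$, and $C$ annihilates both. So in Lemma \ref{AF lemma} it suffices to take $Y$ with $YC=0$. In the ungraded case these are the $\Lambda$-modules, and Lemma \ref{degree lemma}(2) gives the claim. In the graded case such a $Y$ is both the product and the coproduct in $\GrMod A$ of the modules $Y_i(-i)$. Hence $\Ext^n_\gr(X,Y)$ and $\Ext^n_\gr(Y,X)$ are the products of the corresponding groups for the $Y_i(-i)$.
\end{proof}

\section{Projective dimension formula}\label{projective}

In this section and the next, $M$ is any object of $\sfD(\GrMod A)$ with $M_i=0$ for $i\neq0,1$. The action of $C$ gives a morphism
\[
\Xi^0_M\colon M_0\lotimes_\Lambda C\longrightarrow M_0\otimes_\Lambda C\longrightarrow M_1.
\]
Write $-\lotimes_\Lambda C^a$ for the $a$-th iterate of $-\lotimes_\Lambda C$, and put $\Xi^a_M:=\Xi^0_M\lotimes_\Lambda C^a$.

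\begin{theorem}[{\cite[Theorem 4.10]{MY}}]\label{projective formula}
We have
\[
\pd_AM=\grpd_AM=\sup\{\pd_\Lambda M_0,\ \pd_\Lambda(\cone\Xi^a_M)+a\mid a\geq0\}.
\]
\end{theorem}

The theorem follows by iterating the next lemma.

\begin{lemma}\label{projective shift}
Let $\Phi M$ be the complex $\cone\Xi^0_M$ placed in degree $0$. For every $\Lambda$-module $N$,
\[
\Ext^n_\gr(M,N(-i))\cong
\begin{cases}
0&i<0,\\
\Ext^n_\Lambda(M_0,N)&i=0,\\
\Ext^n_\gr(\Phi M,N(1-i))&i>0.
\end{cases}
\]
\end{lemma}

\begin{proof}
By \eqref{adjunction}, a projective resolution $u\colon P\to M_0$ over $\Lambda$ extends to a chain map $f\colon\Ind P\to M$. Its component $f_0=u$ is a quasi-isomorphism, and $f_1\colon p\otimes c\mapsto u(p)c$ represents $\Xi^0_M$. So the inclusion into $\cone f$ of its degree $1$ part is a quasi-isomorphism, and we have an exact triangle
\[
\Ind P\longrightarrow M\longrightarrow(\Phi M)(-1)\longrightarrow(\Ind P)[1].
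\]
Apply $\Ext^*_\gr(-,N(-i))$. Since $\Ind P$ is DG-projective, \eqref{adjunction} shows that the first term gives $\Ext^*_\Lambda(M_0,N)$ for $i=0$ and zero for $i\neq0$. The third term gives zero for $i\leq0$, by Lemma \ref{degree lemma}(1). The long exact sequence yields the three cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{projective formula}]
Lemma \ref{projective shift} applies to $\Phi M$ as well. By induction on $i$,
\begin{equation}\label{projective Ext}
\Ext^n_\gr(M,N(-i))\cong\Ext^n_\Lambda((\Phi^iM)_0,N)\qquad(i\geq0),
\end{equation}
while the left side vanishes for $i<0$. Lemmas \ref{test lemma} and \ref{AF lemma} now give
\[
\pd_AM=\grpd_AM=\sup_{i\geq0}\pd_\Lambda(\Phi^iM)_0.
\]
If $L$ lies in degree $0$, then $\Xi^0_L$ has target $0$, so $\Phi L\cong L\lotimes_\Lambda C[1]$. Therefore
\[
(\Phi^{a+1}M)_0\cong(\cone\Xi^0_M)\lotimes_\Lambda C^a[a]\cong(\cone\Xi^a_M)[a],
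\]
which has projective dimension $\pd_\Lambda(\cone\Xi^a_M)+a$.
\end{proof}

\begin{corollary}[{\cite[Theorem 4.10]{MY}}]\label{projective finiteness}
Suppose that the cohomology of $M$ is bounded above. Then $\pd_AM<\infty$ if and only if $\pd_\Lambda M_0<\infty$, $\pd_\Lambda(\cone\Xi^a_M)<\infty$ for all $a\geq0$, and $\Xi^a_M$ is invertible for $a\gg0$.
\end{corollary}

\begin{proof}
If $M$ has no cohomology above degree $b$, neither has $\cone\Xi^a_M$. So a nonzero cone contributes at least $a-b$ to the supremum in Theorem \ref{projective formula}, while a zero cone contributes $-\infty$.
\end{proof}

\begin{remark}
The statement of \cite[Theorem 4.10]{MY} includes this criterion without a boundedness assumption, but one is needed. Let $\kk$ be a field and $\Lambda=\prod_{i\geq0}\kk$, with coordinate idempotents $e_i$. Let $C$ be $\Lambda$ with its left action twisted by $(r_0,r_1,\dots)\mapsto(r_1,r_2,\dots)$. Then $e_i\Lambda\otimes_\Lambda C\cong e_{i-1}\Lambda$, where $e_{-1}=0$. The complex $M=\bigoplus_{i\geq0}e_i\Lambda[-i]$ has $\pd_\Lambda M=0$ and $M\lotimes_\Lambda C\cong M[-1]$, so $\cone\Xi^a_M\cong M[-a]$. Hence no $\Xi^a_M$ is invertible, although $\pd_AM=0$ by Theorem \ref{projective formula}.
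\end{remark}

\section{Injective dimension formula}\label{injective}

We turn to Theorem \ref{main}, with $\Theta^a_M$ as in the Introduction.

\begin{theorem}[{\cite[Theorems 1.1, 5.3]{MY}}]\label{injective formula}
We have
\[
\injdim_AM=\grinjdim_AM=\sup\{\injdim_\Lambda M_1,\ \injdim_\Lambda(\cone\Theta^a_M)+a+1\mid a\geq0\}.
\]
\end{theorem}

For complexes, the first equality is proved in \cite[Lemma 3.7]{MY} when the cohomology is bounded below. That restriction is unnecessary here.

\begin{lemma}\label{injective shift}
Let $\Psi M$ be the complex $(\cone\Theta^0_M)[-1]$ placed in degree $1$. For every $\Lambda$-module $N$,
\[
\Ext^n_\gr(N(i-1),M)\cong
\begin{cases}
0&i<0,\\
\Ext^n_\Lambda(N,M_1)&i=0,\\
\Ext^n_\gr(N(i-2),\Psi M)&i>0.
\end{cases}
\]
\end{lemma}

\begin{proof}
By \eqref{adjunction}, an injective resolution $u\colon M_1\to I$ over $\Lambda$ extends to a chain map $f\colon M\to\Coind I$. Its component $f_1=u$ is a quasi-isomorphism, and $f_0\colon x\mapsto(c\mapsto u(xc))$ represents $\Theta^0_M$. So the projection of $\cone f$ onto its degree $0$ part is a quasi-isomorphism, and we have an exact triangle
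\[
(\Psi M)(1)\longrightarrow M\longrightarrow\Coind I\longrightarrow(\Psi M)(1)[1].
\]
Apply $\Ext^*_\gr(N(i-1),-)$, noting that $N(i-1)$ lies in degree $1-i$. Since $\Coind I$ is DG-injective, \eqref{adjunction} shows that the third term gives $\Ext^*_\Lambda(N,M_1)$ for $i=0$ and zero for $i\neq0$. The first term lies in degree $0$, so it gives zero for $i\leq0$, by Lemma \ref{degree lemma}(1). The long exact sequence yields the three cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{injective formula}]
Lemma \ref{injective shift} applies to $\Psi M$ as well. By induction on $i$,
\begin{equation}\label{injective Ext}
\Ext^n_\gr(N(i-1),M)\cong\Ext^n_\Lambda(N,(\Psi^iM)_1)\qquad(i\geq0),
\end{equation}
while the left side vanishes for $i<0$. Lemmas \ref{test lemma} and \ref{AF lemma} now give
\[
\injdim_AM=\grinjdim_AM=\sup_{i\geq0}\injdim_\Lambda(\Psi^iM)_1.
\]
If $L$ lies in degree $1$, then $\Theta^0_L$ has source $0$, so $(\Psi L)_1\cong\RHom_\Lambda(C,L_1)[-1]$. Therefore
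\[
(\Psi^{a+1}M)_1\cong\RHom_\Lambda(C^a,\cone\Theta^0_M)[-a-1]\cong(\cone\Theta^a_M)[-a-1],
\]
which has injective dimension $\injdim_\Lambda(\cone\Theta^a_M)+a+1$.
\end{proof}

\begin{corollary}[{\cite[Theorem 5.3]{MY}}]\label{injective finiteness}
Suppose that the cohomology of $M$ is bounded below. Then $\injdim_AM<\infty$ if and only if $\injdim_\Lambda M_1<\infty$, $\injdim_\Lambda(\cone\Theta^a_M)<\infty$ for all $a\geq0$, and $\Theta^a_M$ is invertible for $a\gg0$.
\end{corollary}

\begin{proof}
If $M$ has no cohomology below degree $b$, then $\cone\Theta^a_M$ has none below degree $b-1$. So a nonzero cone contributes at least $a+b$ to the supremum in Theorem \ref{injective formula}, while a zero cone contributes $-\infty$.
\end{proof}

For $M=A$, the morphism $\Theta^0_A\colon\Lambda\to\RHom_\Lambda(C,C)$ comes from left multiplication, and Corollary \ref{injective finiteness} is the criterion for $\injdim A_A<\infty$ of \cite[Theorem 1.3]{MY}. We also recover the formulas for the global dimension.

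\begin{corollary}[{\cite[Corollaries 1.2, 4.12]{MY}}]
With $N$ ranging over $\Mod\Lambda$ and $a$ over the integers $\geq0$,
\[
\gldim A=\sup_{N,a}\bigl(\pd_\Lambda(N\lotimes_\Lambda C^a)+a\bigr)
=\sup_{N,a}\bigl(\injdim_\Lambda\RHom_\Lambda(C^a,N)+a\bigr).
\]
\end{corollary}

\begin{proof}
Every $A$-module is an extension of two $\Lambda$-modules, so $\gldim A=\sup_N\pd_AN=\sup_N\injdim_AN$. Apply Theorem \ref{projective formula} to $N$ and Theorem \ref{injective formula} to $N(-1)$.
\end{proof}

\end{document}
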